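\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{rems}[prop]{Remarks}

\begin{document}

\title{\bf On the total curvature of the planar central path\footnote{AMS Classification: 90C51, 14P05, 14H50, 90C22. Keywords: central path, total curvature, continuous Hirsch conjecture, hyperbolic curves.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a linear program with $n$ inequalities in two variables, the central path is an arc of a real algebraic curve of degree at most $n-1$. We prove that its total curvature is at most $(n-2)\pi$, and that this constant is optimal for every $n\geq 3$. This settles the planar case of the continuous Hirsch conjecture of Deza, Terlaky and Zinchenko. The same bound holds for semidefinite programs of size $n$ and hyperbolic programs of degree $n$ in two variables.
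\end{abstract}

\section{Introduction}

Let $S\subset\R^d$ be a non-empty bounded set defined by $n$ affine inequalities $\ell_1>0,\dots,\ell_n>0$, and let $c$ be a non-zero linear form. For $\mu>0$, the function $c-\mu\sum\log\ell_i$ has a unique minimum point in $S$. These points form the \emph{central path}, which interior point methods follow in order to minimize $c$. It is an arc of a real algebraic curve, the \emph{central curve} (see \cite{BL}, \cite{DSV}). We write $\Lambda(n,d)$ for the supremum of the total curvature of the central path over all choices of the $\ell_i$ and of $c$.

Dedieu, Malajovich and Shub \cite{DMS} bounded the total curvature on average over the cells of a hyperplane arrangement. For the worst case, Deza, Terlaky and Zinchenko \cite{DTZ} conjectured that $\Lambda(n,d)=O(n)$; this is the \emph{continuous Hirsch conjecture}. They also constructed polygons showing that $\liminf\Lambda(n,2)/n\geq\pi$. When the dimension grows with $n$ the conjecture is false: Allamigeon, Benchimol, Gaubert and Joswig \cite{ABGJ} found central paths of exponential total curvature.

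The planar case is studied in \cite[\S 2]{DSV}. There, De Loera, Sturmfels and Vinzant apply Klein's bound on real inflection points to the central curve, which gives $\Lambda(n,2)\leq(n-2)^2\pi$. The central curve is hyperbolic, but they report that Brugall\'e and L\'opez de Medrano, extending \cite{BM}, have constructed hyperbolic curves with quadratically many inflection points on one oval. They ask whether such constructions lead to better lower bounds for planar central paths.

We prove here that
\[
\Lambda(n,2)=(n-2)\,\pi\qquad\text{for all } n\geq 3
\]
(Theorem \ref{main}). Thus the conjecture is true in the plane, and the constant $\pi$ of \cite{DTZ} cannot be improved. The upper bound holds for every plane region defined by a linear matrix inequality of size $n$.

Instead of inflection points, we count the points in a fiber of the Gauss map. Cut the complex central curve by a real line which moves parallel to itself. We attach a real number to each of the $n-1$ intersection points. This number never decreases during the motion, and it vanishes when the point is on the central path. It follows that each of the $n-1$ points accounts for at most one monotone piece of the path.

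\section{Central paths and curvature}

We choose orthonormal coordinates $(x,y)$ on $\R^2$ in which the form to be minimized is a positive multiple of $x$. A \emph{pencil} of size $n\geq2$ is an expression
\[
A(x,y)=A_0+xA_1+yA_2,
\]
where the $A_i$ are Hermitian $n\times n$ matrices. Let $S\subset\R^2$ be the open convex set where $A$ is positive definite, and let $I$ and $J$ be its projections to the $x$-axis and to the $y$-axis. Set
\[
p=\det A,\qquad q=\partial p/\partial y .
\]
These are real polynomials. Linear programs correspond to the pencils $A=\diag(\ell_1,\dots,\ell_n)$.

We call the pencil \emph{admissible} if $S\neq\emptyset$ and $A_2$ has eigenvalues of both signs. The second condition means that the vertical sections of $S$ are bounded; in particular it holds if $S$ is bounded. Admissible pencils form an open set, and all pencils below are admissible.

The function $\log p$ is concave on $S$, and
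\begin{equation}\label{second}
\frac{\partial^2\log p}{\partial y^2}=-\tr\big((A^{-1}A_2)^2\big)
\end{equation}
is negative there. For $x\in I$, the function $\log p(x,\cdot)$ tends to $-\infty$ at both ends of the vertical section of $S$. It therefore has exactly one critical point $h(x)$ in this section, and this point is its maximum. By the implicit function theorem, $h(x)$ is an analytic function of $x$ and of the coefficients of the pencil. We call the graph of $h$,
\[
\Gamma=S\cap\{q=0\},
\]
the \emph{central arc}.

The function $M(x)=\log p(x,h(x))$ is concave, being a partial maximum of a concave function. A point $(x,y)\in S$ minimizes $x-\mu\log p$ if and only if $y=h(x)$ and $M'(x)=1/\mu$. Hence the central path is the part of $\Gamma$ where $M'>0$. The part where $M'<0$ is the central path of the opposite problem.

The Gauss map of $\Gamma$, written in terms of slopes, is $h':I\to\R$. Let $N(t)$ be the number of points in its fiber over $t$, and let $\kappa$ be the curvature of $\Gamma$. By the area formula,
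\begin{equation}\label{gauss}
\int_\Gamma|\kappa|=\int_I\frac{|h''|}{1+h'^2}\,dx=\int_{\R}\frac{N(t)}{1+t^2}\,dt .
\end{equation}
A bound on the fibers of the Gauss map thus gives a bound on the total curvature. This argument is classical; see \cite{DMS} for central paths and \cite{PR} for real amoebas.

\begin{defi}
An \emph{alternation} of length $m$ of the pencil $A$ is a sequence $\xi_1<\dots<\xi_m$ in $I$ such that $h'(\xi_i)\,h'(\xi_{i+1})<0$ for $1\leq i<m$.
\end{defi}

\begin{lem}\label{alt}
Let $A$ be an admissible pencil.
\begin{enumerate}
\item If $t$ is a regular value of $h'$ and $N(t)\geq k\geq 1$, then the pencil $A(x,y+tx)$ has an alternation of length $k+1$.
\item Let $\xi_1<\dots<\xi_m$ be an alternation of $A$, and let $K_R$ be the total curvature over $[\xi_1,\xi_m]$ of the central arc of $A(x,y/R)$. Then $\liminf_{R\to+\infty}K_R\geq(m-1)\pi$.
\end{enumerate}
\end{lem}

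\begin{proof}
Both pencils are admissible. Their central arcs are the graphs of $h(x)-tx$ and of $Rh(x)$.

1. The function $h'-t$ has isolated zeros and changes sign at each of them. Take $k$ consecutive zeros. Choose a point between each two neighbors, a point just before the first zero and a point just after the last one.

2. We have $K_R\geq\sum_{i<m}|\arctan(Rh'(\xi_{i+1}))-\arctan(Rh'(\xi_i))|$, and each term tends to $\pi$.
\end{proof}

\section{Sheets of the central curve}\label{sheets}

\begin{defi}\label{generic}
An admissible pencil is \emph{generic} if
\begin{enumerate}
\item $A_1$ is invertible and $\tr(A_1^{-1}A_2)\neq0$;
\item $A(x,y)$ has rank at least $n-1$ for every $(x,y)\in\R^2$.
\end{enumerate}
\end{defi}

In this section the pencil is generic, and $a$ denotes the number of positive eigenvalues of $A_1$. The variable $y$ is always real and lies in $J$. The first variable is allowed to be complex, and is then called $z$.

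\begin{lem}\label{roots}
For $y\in J$, the polynomial $p(\cdot,y)$ has $n$ simple real roots $\rho_1(y)<\dots<\rho_n(y)$, which are analytic in $y$. With the convention $\rho_0=-\infty$, $\rho_{n+1}=+\infty$, we have
\[
S=\{(x,y):\ y\in J,\ \rho_a(y)<x<\rho_{a+1}(y)\}.
\]
Moreover, the functions $\sigma_0,\dots,\sigma_n$ defined by
\[
\sigma_k=\sum_{k<i\leq a}\rho_i\quad(k\leq a),\qquad
\sigma_k=-\sum_{a<i\leq k}\rho_i\quad(k\geq a)
\]
are convex on $J$.
\end{lem}

\begin{proof}
Fix $(x_0,y_0)\in S$. The positive definite matrix $A(x_0,y_0)$ and the invertible matrix $A_1$ can be diagonalized by the same congruence. After rescaling the basis vectors we get
\[
A(z,y_0)=\diag\big(\varepsilon_i(z-\rho_i)\big),\qquad \varepsilon_i=\pm1,\quad\rho_i\in\R .
\]
The $\rho_i$ are distinct by condition 2 of Definition \ref{generic}, and we number them in increasing order. Since $\varepsilon_i(x_0-\rho_i)>0$, and since exactly $a$ of the $\varepsilon_i$ are positive, we have $\varepsilon_i=1$ for $i\leq a$ and $\varepsilon_i=-1$ for $i>a$. This gives the description of $S$. The roots are analytic in $y$ because they are simple.

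Let $(b_{ij})$ be the matrix of $A_2$ in the same basis. Formula (\ref{second}) is an identity of rational functions, and $p$ is a constant multiple of $\prod(z-\rho_i(y))$. At $y=y_0$ we therefore have
\[
\sum_i\frac{\rho_i''}{z-\rho_i}+\sum_i\frac{\rho_i'^2}{(z-\rho_i)^2}
=\sum_{i,j}\frac{\varepsilon_i\varepsilon_j|b_{ij}|^2}{(z-\rho_i)(z-\rho_j)} .
\]
Comparing the residues at $\rho_i$ gives
\[
\rho_i''=\sum_{j\neq i}c_{ij},\qquad
c_{ij}=\frac{2\varepsilon_i\varepsilon_j|b_{ij}|^2}{\rho_i-\rho_j}=-c_{ji}.
\]
So for every set $E$ of indices, $\sum_{i\in E}\rho_i''=\sum_{i\in E,\,j\notin E}c_{ij}$.

Let $k<a$ and $i\in E=\{k+1,\dots,a\}$. If $j\leq k$, then $\varepsilon_i\varepsilon_j=1$ and $\rho_i>\rho_j$. If $j>a$, then $\varepsilon_i\varepsilon_j=-1$ and $\rho_i<\rho_j$. In both cases $c_{ij}\geq0$, so $\sigma_k''\geq0$.

Let $k>a$ and $i\in E=\{a+1,\dots,k\}$. If $j\leq a$, then $\varepsilon_i\varepsilon_j=-1$ and $\rho_i>\rho_j$. If $j>k$, then $\varepsilon_i\varepsilon_j=1$ and $\rho_i<\rho_j$. In both cases $c_{ij}\leq0$, so again $\sigma_k''\geq0$. Finally, $\sigma_a=0$.
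\end{proof}

\begin{rem}
This convexity is known. For definite $A_1$ it goes back to Ky Fan \cite{F}, and in general it follows from the trace minimization principle of \cite{KV}.
\end{rem}

The sum of the roots is $-\tr(A_1^{-1}(A_0+yA_2))$. Hence
\begin{equation}\label{qp}
\frac{q}{p}=-\sum_{i=1}^n\frac{\rho_i'}{z-\rho_i},\qquad
\sum_{i=1}^n\rho_i'=-\tr(A_1^{-1}A_2)\neq0 .
\end{equation}
In particular $q$ has degree $n-1$ in $z$, with a constant leading coefficient. Since $J$ is an interval, the roots of $q(\cdot,y)$, counted with multiplicity, are the values of $n-1$ continuous functions
\[
z_1,\dots,z_{n-1}:J\longrightarrow\C
\]
(\cite[Ch.~II, Theorem 5.2]{K}). We fix such functions and call them the \emph{sheets} of the central curve.

For $z\neq\rho_i(y)$, set $\theta_i(z,y)=|\arg(z-\rho_i(y))|\in[0,\pi]$. Set also $\theta_0=0$ and $\theta_{n+1}=\pi$. Then $\theta_{k+1}-\theta_k\geq0$ is the angle under which the interval $(\rho_k,\rho_{k+1})$ is seen from $z$. We define
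\begin{equation}\label{U}
U(z,y)=\sum_{k=0}^n\sigma_k'\,(\theta_{k+1}-\theta_k)
=\pi\sigma_n'+\sum_{i=1}^n\rho_i'\,\theta_i .
\end{equation}
The two expressions agree because $\sigma_{i-1}-\sigma_i=\rho_i$.

We need $U$ on the whole set $Z=\{(z,y)\in\C\times J:\ q(z,y)=0\}$. If $(\rho_i(y),y)\in Z$, then $q/p$ has no pole at the simple root $\rho_i(y)$, so $\rho_i'(y)=0$ by (\ref{qp}). At such a point we give the term $\rho_i'\theta_i$ the value $0$. As $\theta_i$ is bounded, this makes $U$ continuous on $Z$. At a real point $(x,y)\in Z$, the second expression in (\ref{U}) gives
\begin{equation}\label{real}
U(x,y)=\pi\,\sigma_k'(y)\qquad\text{whenever }\ \rho_k(y)\leq x\leq\rho_{k+1}(y).
\end{equation}

\begin{lem}\label{mono}
Let $\zeta$ be a sheet. Then $u(y)=U(\zeta(y),y)$ is non-decreasing on $J$. It is strictly increasing on every interval on which $\zeta$ takes no real value.
\end{lem}

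\begin{proof}
Let $q_0\in\R[z,y]$ be the square-free part of $q$. Its leading coefficient in $z$ is constant, and its discriminant is a non-zero polynomial in $y$. The zeros of this discriminant cut $J$ into finitely many open intervals. Since $u$ is continuous, it is enough to work on one of them, say $T$. On $T$ the sheet $\zeta$ is a simple root of the real polynomial $q_0(\cdot,y)$. So it is analytic, and it is either real throughout $T$ or non-real throughout $T$.

a) Suppose that $\zeta$ is real. Each analytic function $\zeta-\rho_i$ vanishes identically on $T$ or has isolated zeros. So a closed discrete subset of $T$ cuts it into intervals on each of which $\rho_k\leq\zeta\leq\rho_{k+1}$ for a fixed $k$. There $u=\pi\sigma_k'$ by (\ref{real}), and this function is non-decreasing by Lemma \ref{roots}. By continuity, $u$ is non-decreasing on $T$.

b) Suppose that $\zeta$ is non-real. Since $U(\bar z,y)=U(z,y)$, we may assume that $\im\zeta>0$. In the upper half-plane,
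\[
U=\pi\sigma_n'+\im G,\qquad G(z,y)=\sum_i\rho_i'\log(z-\rho_i).
\]
By (\ref{qp}), $\partial G/\partial z=-q/p$, which vanishes at $(\zeta(y),y)$. The motion of $\zeta$ therefore does not contribute to the derivative of $u$, and $u'(y)=(\partial U/\partial y)(\zeta(y),y)$. Now $\partial\theta_i/\partial y=\rho_i'\,\im z/|z-\rho_i|^2$ for $1\le i\le n$. Differentiating the first expression in (\ref{U}), we obtain
\[
u'=\sum_{k=0}^n\sigma_k''\,(\theta_{k+1}-\theta_k)
+\im\zeta\,\sum_{i=1}^n\frac{\rho_i'^2}{|\zeta-\rho_i|^2}.
\]
The first sum is non-negative by Lemma \ref{roots}. The second is positive, because $\sum\rho_i'\neq0$.
\end{proof}

\begin{lem}\label{zero}
Let $(x,y)\in I\times J$ satisfy $q(x,y)=0$. Then the following conditions are equivalent:
\begin{enumerate}
\item $y=h(x)$;
\item $U(x,y)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
$1\Rightarrow2$. The point lies in $S$, so $U=\pi\sigma_a'=0$ by (\ref{real}).

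$2\Rightarrow1$. Since $\Gamma=S\cap\{q=0\}$, it is enough to show that $(x,y)\in S$. Suppose not. Then $\rho_k(y)\leq x\leq\rho_{k+1}(y)$ for some $k\neq a$. Consider the convex function $f(s)=\sigma_k(s)-(a-k)x$ on $J$. Explicitly,
\[
f(s)=\sum_{k<i\leq a}(\rho_i(s)-x)\ \text{ if }k<a,\qquad
f(s)=\sum_{a<i\leq k}(x-\rho_i(s))\ \text{ if }k>a .
\]
At $s=y$ every term is non-negative. At $s=h(x)$ every term is negative, because $(x,h(x))\in S$. So $y$ is not a minimum point of $f$, and $f'(y)\neq0$ by convexity. But $U(x,y)=\pi f'(y)$ by (\ref{real}), a contradiction.
\end{proof}

\section{The largest total curvature}

We begin with the lower bound. The polygons below are a variant of those of \cite{DTZ}, arranged so that the inequality which closes the polygon also produces a turn.

\begin{prop}\label{lower}
For $n\geq3$ and $\epsilon>0$, there is a bounded polygon with $n$ sides, defined by $n$ inequalities, whose central path has total curvature greater than $(n-2)\pi-\epsilon$.
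\end{prop}

\begin{proof}
Let $\delta\geq\delta_0=10^{1-n}$. Set $\ell_i=g_i(x)+(-1)^iy$, where
\[
g_i(x)=10^i+10^{-i}x\quad(1\leq i\leq n-1),\qquad g_n(x)=10^n-\delta x .
\]
The pencil $\diag(\ell_1,\dots,\ell_n)$ is admissible.

a) First take $\delta=\delta_0$. For $i\leq n-1$, set $x_i=10^{2i}$. Then $g_i(x_i)=2\cdot10^i$ and $g_n(x_i)\geq9\cdot10^i$, while $g_j(x_i)>10^{i+|i-j|}$ for $j\neq i,n$. Hence $\sum_{j\neq i}1/g_j(x_i)<10^{-i}/3$, and
\begin{equation}\label{dom}
g_j(x_i)>0\ \text{ for all }j,\qquad
\frac1{g_i(x_i)}>\sum_{j\neq i}\frac1{g_j(x_i)} .
\end{equation}
The function $g_n$ vanishes at $10^{2n-1}$, where the other $g_j$ are positive. So (\ref{dom}) also holds for $i=n$ if we take $x_n>x_{n-1}$ slightly smaller than $10^{2n-1}$.

Consider the ray issued from $(x_n,0)\in S$ in the direction $(1,(-1)^n\delta_0)$. Along it $\ell_{n-1}$ and $\ell_n$ are constant, and $\ell_1,\dots,\ell_{n-2}$ increase to $+\infty$. So there is a point $x^*\in I$ with
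\begin{equation}\label{far}
x^*>x_n,\qquad M(x^*)>M(x_n).
\end{equation}

b) Now fix $\delta>\delta_0$ so close to $\delta_0$ that (\ref{dom}) and (\ref{far}) still hold. The polygon $S$ is bounded: $\ell_1+\ell_2>0$ bounds $x$ from below, $\ell_{n-1}+\ell_n>0$ bounds $x$ from above, and then $\ell_1>0$ and $\ell_2>0$ bound $y$. By (\ref{dom}), $g_i(x_i)<g_j(x_i)$ for $j\neq i$. So at the point where $x=x_i$ and $\ell_i=0$, the other $\ell_j$ are positive, and $S$ has $n$ sides.

Since $M$ is concave, (\ref{far}) gives $M'>0$ on $[x_1,x_n]$. The part of $\Gamma$ over this interval therefore belongs to the central path. By (\ref{dom}),
\[
\frac{\partial\log p}{\partial y}(x_i,0)=\sum_j\frac{(-1)^j}{g_j(x_i)}
\]
has the sign $(-1)^i$, and by concavity so does $h(x_i)$. The mean value theorem now gives an alternation of length $n-1$ inside $(x_1,x_n)$. Replacing $y$ by $y/R$ does not change $M$, and Lemma \ref{alt}.2 gives the result for large $R$.
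\end{proof}

\begin{thm}\label{main}
Let $A$ be an admissible pencil of size $n\geq 2$. Then $A$ has no alternation of length $n$. Every regular fiber of the Gauss map of its central arc $\Gamma$ has at most $n-2$ points, and
\[
\int_\Gamma|\kappa|\leq(n-2)\,\pi .
\]
In particular, $\Lambda(n,2)=(n-2)\pi$ for $n\geq3$.
\end{thm}

\begin{proof}
Once the first assertion is known for all admissible pencils, the others follow from Lemma \ref{alt}.1, formula (\ref{gauss}) and Proposition \ref{lower}. We prove it here for generic pencils; the general case is deduced in the next section.

Suppose that $\xi_1<\dots<\xi_n$ is an alternation, and set $\eta_i=h(\xi_i)\in J$. Since $q(\xi_i,\eta_i)=0$, some sheet takes the value $\xi_i$ at $\eta_i$. There are only $n-1$ sheets, so there are a sheet $\zeta$ and indices $i<j$ with
\[
\zeta(\eta_i)=\xi_i,\qquad\zeta(\eta_j)=\xi_j .
\]
In particular $\eta_i\neq\eta_j$. Let $T\subset J$ be the closed interval with these two endpoints.

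By Lemma \ref{zero}, the function $u(y)=U(\zeta(y),y)$ vanishes at both ends of $T$. By Lemma \ref{mono} it vanishes on all of $T$. The same lemma shows that $\zeta$ is real on $T$, since otherwise $u$ would increase strictly on a subinterval.

Let $x\in[\xi_i,\xi_j]\subset I$. By the intermediate value theorem, $x=\zeta(y)$ for some $y\in T$. Then $q(x,y)=0$ and $U(x,y)=0$, so $y=h(x)$ by Lemma \ref{zero}. Thus
\[
\zeta(h(x))=x\qquad\text{for all }x\in[\xi_i,\xi_j].
\]
So $h$ is injective on $[\xi_i,\xi_j]$, and hence monotone there. This contradicts $h'(\xi_i)h'(\xi_{i+1})<0$.
\end{proof}

\section{On pencils which are not generic}

It remains to remove the genericity assumption from the proof of Theorem \ref{main}. This step is needed for every polygon, since a diagonal pencil has rank at most $n-2$ at each vertex.

\begin{lem}
If an admissible pencil has an alternation of length $m$, then so does some generic pencil of the same size.
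\end{lem}

\begin{proof}
Let $\xi_1<\dots<\xi_m$ be the alternation. Admissibility and the conditions $\xi_i\in I$ are open, and the numbers $h'(\xi_i)$ depend continuously on the pencil. So the same sequence is an alternation of all nearby pencils, and it is enough to show that generic pencils are dense.

Condition 1 of Definition \ref{generic} says that two non-zero polynomials in the entries of $A_1$ and $A_2$ do not vanish. It can be achieved by an arbitrarily small change of these two matrices. Now fix them. In the real vector space of Hermitian matrices, which has dimension $n^2$, the matrices of rank $r$ form a manifold of dimension $n^2-(n-r)^2$. The matrices of rank at most $n-2$ thus form an algebraic set $\Sigma$ of dimension $n^2-4$. Condition 2 fails exactly when $A_0$ belongs to $\Sigma+\R A_1+\R A_2$. This is a semialgebraic set of dimension at most $n^2-2$, so its complement is dense.
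\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rems}\
\begin{enumerate}
\item Let $p\in\R[x,y]$ have degree $n\geq 2$, with $p(0)=1$, and suppose that $t\mapsto p(tv)$ has only real roots for each $v\in\R^2$. By the theorem of Helton and Vinnikov \cite{HV}, $p=\det(\mathrm{Id}+xA_1+yA_2)$ for some real symmetric $n\times n$ matrices $A_1,A_2$. So the bound $(n-2)\pi$ holds for every hyperbolic program in two variables with barrier $-\log p$ and bounded feasible region.

\item For a polygon given by $\ell_i=\alpha_ix+\beta_iy+\gamma_i$, differentiating the equation $\sum\beta_i/\ell_i=0$ along $\Gamma$ gives
\begin{equation}\label{slope}
h'=\frac{\sum w_is_i}{\sum w_i},\qquad s_i=-\frac{\alpha_i}{\beta_i},\quad w_i=\frac{\beta_i^2}{\ell_i^2},
\end{equation}
where the sums run over the indices with $\beta_i\neq0$. So $h'$ stays between the extreme slopes $s_{\min}$ and $s_{\max}$, and (\ref{gauss}) gives
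\[
\int_\Gamma|\kappa|\leq(n-2)(\arctan s_{\max}-\arctan s_{\min}).
\]
In particular the supremum $\Lambda(n,2)$ is not attained.

\item The introduction of \cite{DSV} (arXiv version) reports the value $13.37\dots$, obtained by sampling, for the total curvature of the central path in the hexagon of \cite{DTZ}. This exceeds $4\pi$, and so is incompatible with Theorem \ref{main}. A rough numerical evaluation of (\ref{slope}) along that path finds that the slope moves from about $454$ to $-2.6$, then to $0.43$, then to $-0.11$. This corresponds to a total curvature of about $4.9$.
\end{enumerate}
\end{rems}

\begin{thebibliography}{ABGJ}

\bibitem[ABGJ]{ABGJ} X. Allamigeon, P. Benchimol, S. Gaubert, M. Joswig, \emph{Log-barrier interior point methods are not strongly polynomial}, SIAM J. Appl. Algebra Geom. 2 (2018), 140--178.

\bibitem[BL]{BL} D. Bayer, J. Lagarias, \emph{The nonlinear geometry of linear programming II: Legendre transform coordinates and central trajectories}, Trans. Amer. Math. Soc. 314 (1989), 527--581.

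\bibitem[BM]{BM} E. Brugall\'e, L. L\'opez de Medrano, \emph{Inflection points of real and tropical plane curves}, J. Singul. 4 (2012), 74--103.

\bibitem[DMS]{DMS} J.-P. Dedieu, G. Malajovich, M. Shub, \emph{On the curvature of the central path of linear programming theory}, Found. Comput. Math. 5 (2005), 145--171.

\bibitem[DSV]{DSV} J. De Loera, B. Sturmfels, C. Vinzant, \emph{The central curve in linear programming}, Found. Comput. Math. 12 (2012), 509--540; arXiv:1012.3978.

\bibitem[DTZ]{DTZ} A. Deza, T. Terlaky, Y. Zinchenko, \emph{Polytopes and arrangements: diameter and curvature}, Oper. Res. Lett. 36 (2008), 215--222.

\bibitem[F]{F} Ky Fan, \emph{On a theorem of Weyl concerning eigenvalues of linear transformations I}, Proc. Nat. Acad. Sci. USA 35 (1949), 652--655.

\bibitem[HV]{HV} J. W. Helton, V. Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. 60 (2007), 654--674.

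\bibitem[K]{K} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem[KV]{KV} J. Kova\v{c}-Striko, K. Veseli\'c, \emph{Trace minimization and definiteness of symmetric pencils}, Linear Algebra Appl. 216 (1995), 139--158.

\bibitem[PR]{PR} M. Passare, J.-J. Risler, \emph{On the curvature of the real amoeba}, Proceedings of the G\"okova Geometry-Topology Conference 2010, International Press, 2011, 129--134.

\end{thebibliography}

\end{document}
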